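\documentclass[preprintnumbers]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Comment on the $\mu=0$ population of $f=1$ bosons:\\
bounds and exact limits at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The published lower bounds for the ground-state fraction $\rho_0$ of $\mu=0$
atoms in a spin-1 Bose gas turn negative when the quadratic Zeeman energy $q$
is small. We treat this domain at arbitrary density and for arbitrarily strong
spin-independent repulsion. For a ferromagnetic gas with magnetization $m$ per
atom, we prove that in the thermodynamic limit $\rho_0$ jumps at $q=0$ from $0$
to exactly $(1-m^2)/2$. For a weak spin-dependent force of either sign, we find
the whole limiting curve $\rho_0(q,m)$, provided the spinless gas is not at a
first-order transition. For the unmagnetized antiferromagnetic gas no proviso is
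needed: $\rho_0$ passes from $0$ to $1$ within a window of $q$ that is small
compared with the spin-dependent interaction energy.
\end{abstract}
\maketitle

Tasaki \cite{tasaki} proved that the ground state (g.s.) of $N$ spin-1 bosons
with magnetization $M=0$ obeys $\rho_0\ge 1-c_0N/(2qV)$ for $q>0$. Here $c_0$ is
the spin-independent coupling and $V$ is an effective volume. Together with a
companion bound for $q<0$, this gave a sharp transition at $q=0$ in the limit of
zero density. He left open the case of fixed density, and asked for an argument
that distinguishes the two signs of the spin-dependent coupling $c_2$. Bao
\cite{comment} pointed out that the bound is often negative, and that it ignores
$c_2$, the species and $M$. His later bounds \cite{bao14} contain these
parameters, but they assume that the g.s.\ factorizes into a space part and a
spin part, and they too fail as $q\to0$.

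We study the exact g.s.\ in the domain where all these bounds are empty. The main
results are Theorems 2 and 3. They assume neither diluteness, nor Bose
condensation, nor a single spatial mode.

In any dimension $d$, and in the sector of magnetization $M\ge0$, let
\begin{equation}
H=H_s+\varepsilon W-q\hat N_0,\qquad
H_s=\sum_i\bigl(-\Delta_i+U(x_i)\bigr)+\sum_{i<j}v_{ij},\qquad
W=\sum_{i<j}v_{ij}K_{ij},
\end{equation}
where $v_{ij}=v(x_i-x_j)$ and $\varepsilon>0$. The potential $v\ge0$ is bounded,
radial, non-increasing and of finite range, and $v\ge v_*>0$ for $|x|\le R_0$.
The atoms move in a continuous confining trap $U$, or on a torus of side $L$ with
$U=0$. Let $\Pi$ be three times the projector on the singlet state of a pair. The
two species are described by
\begin{equation}
\text{case F (Rb):}\quad K_{ij}=1-\mathbf f_i\cdot\mathbf f_j,\qquad\qquad
\text{case A (Na):}\quad K_{ij}=3-\Pi_{ij}.
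\end{equation}
For pair spin $0,1,2$, the operator $K$ equals $3,2,0$ in case F and $0,3,3$ in
case A. Hence $c_2=-\varepsilon\int v$ in case F and $c_2=\varepsilon\int v$ in
case A. The spin-1 channel, which plays no role for contact forces, is included
so that the force is spin independent at $\varepsilon=0$.

We write $\rho_0=\langle\hat N_0\rangle/N$ for the g.s.\ value. As in
\cite{tasaki}, $1/V=\sup|\varphi_0|^2$, where $\varphi_0$ is the one-particle
g.s. The notation $L\to\infty$ refers to the torus, with $N/L^d\to n>0$ and
$M/N\to m\in[0,1)$. The results are as follows.

(i) There is a lower bound that is never negative and does not contain $c_0$.

\textit{Theorem 1.} Let $q>0$, $N\ge2$ and $m=M/N$. In case A let $N-M$ be even.
In any trap,
\begin{align}
\text{F:}\quad \rho_0&\ge\max\Bigl\{\frac{N^2-M^2}{N(2N-1)},\;
1-m-(1-m)^2\frac{|c_2|N}{2qV}\Bigr\},\label{t1F}\\
\text{A:}\quad \rho_0&\ge\max\Bigl\{\frac{N-M}{N(2M+3)},\;
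1-m-\bigl[3-(1-m)^2\bigr]\frac{c_2N}{2qV}\Bigr\}.\label{t1A}
\end{align}

The first entries are Bao's single-mode values at $q=0$ \cite{bao12}. The second
entries use his trial spin state \cite{bao14}. The point of the theorem is that
they bound the exact g.s.

(ii) The ferromagnetic gas has a sharp transition at every density, and the first
entry of (\ref{t1F}) is optimal there.

\textit{Theorem 2.} In case F, for all $n>0$ and $\varepsilon>0$,
\begin{equation}
\lim_{L\to\infty}\rho_0=0\quad(q<0),\qquad
\liminf_{L\to\infty}\rho_0\ge\frac{1-m^2}{2}\quad(q>0),\qquad
\lim_{q\downarrow0}\limsup_{L\to\infty}\rho_0=\frac{1-m^2}{2}.
\end{equation}

(iii) For Rb and Na, $|c_2|\ll c_0$. In this limit the inequality can be replaced
by an equality on the whole scale $q\sim|c_2|n$.

Let $e(n,\lambda)$ be the g.s.\ energy density of spinless bosons with potential
$\lambda v$, and put
$\omega(\nu,\lambda)=\min_{n\ge0}[e(n,\lambda)-\nu n]\le0$. Call $n$
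\textit{regular} if, for some $\nu$, the function $\omega$ is differentiable at
$(\nu,1)$ with $\partial_\nu\omega=-n$. Being concave, $\omega$ is differentiable
almost everywhere. The condition only excludes first-order transitions of the
spinless gas. Its interaction energy density is then
$G=\partial_\lambda\omega(\nu,1)$, and we define
\begin{equation}
\gamma=2G/n,\qquad \Gamma=\varepsilon\gamma .
\end{equation}
Thus $\Gamma$ is $|c_2|n$ corrected by the exact pair correlation of the spinless
gas.

\textit{Theorem 3.} Let $n$ be regular, and let $q=b\varepsilon$ with $b\neq0$
fixed. Then
\begin{equation}
\lim_{\varepsilon\downarrow0}\;\limsup_{L\to\infty}|\rho_0-\rho_*|=0 .
\label{t3}
\end{equation}
Here $\rho_*=0$ for $q<0$, while for $q>0$
\begin{equation}
\text{A:}\quad \rho_*=\max\Bigl\{0,\;1-m\max\bigl(1,\sqrt{\Gamma/2q}\bigr)\Bigr\},
\qquad
\text{F:}\quad \rho_*=1-\frac12\Bigl(y+\frac{m^2}{y}\Bigr),
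\label{curves}
\end{equation}
and $y$ minimizes $\Gamma(1-y)^2+q(y+m^2/y)$ on $[m,1]$. In case A with $m=0$,
(\ref{t3}) holds at every density, regular or not.

These are the curves of mean-field theory \cite{stenger,murata}, including its
phase separation in case A \cite{matu}, with $|c_2|n$ replaced by $\Gamma$. The
theorem shows that they are exact to leading order in $c_2$, however strongly the
gas is correlated. At $m=0$ the two species differ in an essential way. For every
$q/\Gamma>0$ case A gives $\rho_*=1$, whereas case F gives
$\rho_*=\min\{1,\frac12+q/(4\Gamma)\}$. In the limit (\ref{t3}) Tasaki's bound
tends to $-\infty$.

(iv) In the example of \cite{comment} (Na, $N=10^4$, $M=0$, trap frequency
$300\,\mathrm{s}^{-1}$), Tasaki's bound is $1-1.81/B^2$, with $B$ in gauss. It is
negative below $B=1.34$. With $c_2/c_0=0.0313$ \cite{bao14}, (\ref{t1A}) gives
$\rho_0\ge\max\{1/3,\,1-0.114/B^2\}$, which exceeds $0.93$ at $B=1.34$.

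Two limitations should be noted. Theorem 3 comes with no rate of convergence.
Also, in case A it confines the transition to $|q|=o(c_2n)$, but it does not prove
a discontinuity at fixed $c_2>0$. That part of Tasaki's problem is not settled
here.

We turn to the derivations. The main step is to show that the spins of nearby
atoms are in a symmetric state, with no help from a spectral gap (Lemmas 1 and 2).
Below, $E$ is the g.s.\ energy of $H$, and $E_s$ and $\Phi$ are the g.s.\ energy
and wave function of the spinless operator $H_s$.

\medskip
\textit{Positivity.} We adapt the Perron--Frobenius argument of Katsura and Tasaki
\cite{KT}; see also \cite{EL}. Regard the atoms as distinguishable, with wave
function $\Psi(X,\sigma)$. In case A, multiply each spin basis vector by
$(-1)^{N_-}$. In both cases the off-diagonal elements of $K$ are then
non-positive.

These elements connect all spin configurations with a given $M$. In case F they
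move one unit of $f^z$ between any two atoms. In case A, with $N-M\ge2$, the moves
are $(0,0)\leftrightarrow(+,-)\leftrightarrow(-,+)$. They remove all zeros but at
most one, permute the signs freely, and displace a last zero through
$(0,+,-)\to(0,0,0)\to(+,0,-)$.

Each move acts on an open set of positions, so $e^{-tH}$ improves positivity. The
g.s.\ $\Psi$ is therefore unique and strictly positive. It follows that $\Psi$ is
permutation symmetric, so it is the bosonic g.s. It is $C^1$ by elliptic
regularity.

\medskip
\textit{Proof of Theorem 1.} The case $M=N$ is trivial. By the variational
principle $\rho_0$ is non-decreasing in $q$, so it suffices to prove the first
entries at $q=0$.

Let $P_i$ project on $\mu=0$ for atom $i$, and put
$O_{ij}=P_i+P_j-1+f_i^zf_j^z$. For any set $B$ of $r$ atoms, with magnetization
$F_B^z$, summation gives
\begin{equation}
(2r-1)\hat N_0^B=r^2-(F^z_B)^2+\sum_{i\ne j\in B}O_{ij}.
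\label{id}
\end{equation}
The operator $O$ equals $1$ on $|00\rangle$, $-2$ on $|{\pm}{\mp}\rangle$, and $0$
on the other basis vectors. Its matrix elements between states of pair spin 2 all
vanish. Let $Q$ project on the complement of pair spin 2. In case F we have
$K\ge2Q$, so every unit spin vector $\chi$ satisfies
\begin{equation}
|\langle\chi,O\chi\rangle|\le4|Q\chi|\le3\langle\chi,K\chi\rangle^{1/2}.
\label{Obound}
\end{equation}
At $q=0$ the g.s.\ in case F is $\Phi$ times the state of total spin $N$, which
every $K_{ij}$ annihilates. Then (\ref{id}) gives the first entry of (\ref{t1F}).

In case A at $q=0$, the unique g.s.\ has a definite total spin. By positivity it
overlaps with $\Phi$ times the spin state
$(\hat a_+^\dagger)^M(\hat a_0^{\dagger2}-2\hat a_+^\dagger\hat a_-^\dagger)^{(N-M)/2}|\mathrm{vac}\rangle$.
Its total spin is therefore $M$. Write $\Psi=\sum_\mu|\mu\rangle_1\psi_\mu$, and
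let $\mathbf J$ be the spin of the other atoms. The total raising operator
annihilates $\Psi$, so $J^+\psi_-=0$ and $\sqrt2\,\psi_-=-J^+\psi_0$. Since
$\psi_-$ has $J^z=M+1$,
\[
\sqrt2\,\|\psi_-\|^2\le\|J^-\psi_-\|\,\|\psi_0\|
=\sqrt{2(M+1)}\,\|\psi_-\|\,\|\psi_0\| .
\]
Thus the fraction of $\mu=-1$ atoms obeys $\rho_-\le(M+1)\rho_0$. Together with
$1=m+2\rho_-+\rho_0$, this gives the first entry of (\ref{t1A}).

For the second entries, use as a trial state $\Phi$ times the symmetric spin state
with $N_+=M$ and $N_0=N-M$. In this state
$(N-1)\langle\Pi\rangle=N(1-m)^2-(1-m)$, and $K=\Pi$ in case F. Comparing $\Phi$
with $\varphi_0^{\otimes N}$ gives
$\langle\sum v_{ij}\rangle_\Phi\le N(N-1)\int v/(2V)$. Hence
\[
E_s-qN\rho_0\le E\le E_s+\langle K\rangle\frac{|c_2|N(N-1)}{2V}-q(N-M),
\]
which gives both second entries. \hfill$\square$

\medskip
\textit{Local order of the spins.} From now on we work on the torus. In this part
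$|q|\le1$ and $\varepsilon$ is bounded. Constants $C$ do not depend on $L$.

Write $\Psi(X)=u(X)\chi(X)$, where $u>0$ is a scalar and $\chi(X)$ is a unit spin
vector. Let $\E$ be the average with weight $\Psi(X,\sigma)^2$. We have
$\langle H_s\rangle=\langle u,H_su\rangle+N\E|\nabla_1\chi|^2$ and $E_s\le CN$.
Trial states of the form $\Phi$ times a spin state give
\begin{align}
N\E|\nabla_1\chi|^2\le\langle H_s\rangle-E_s&\le C(\varepsilon+|q|)N,
\label{ap1}\\
\langle H_s\rangle-E_s+\varepsilon\langle W\rangle&\le qN
\qquad(\text{case F},\ q>0).
\label{ap2}
\end{align}

Divide the torus into equal cubes of diameter between $R_0/2$ and $R_0$, with
occupation numbers $n_c$. Then
\begin{equation}
\sum_{i<j}v_{ij}\ge\frac{v_*}{2}\sum_c n_c(n_c-1),
\label{ss}
\end{equation}
so $\E\sum_cn_c^2\le CN$. For any vector $a$, the number of pairs with
$|x_i+a-x_j|\le R$ is at most $C_R\sum_cn_c^2$, by the Schwarz inequality.
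Therefore
\begin{equation}
\E\,\#\{j\neq1:|x_1+a-x_j|\le R\}\le C_R\quad\text{uniformly in }a.
\label{count}
\end{equation}

Consider a sequence of ground states with $L\to\infty$ and
$\E|\nabla_1\chi|^2\to0$. Call a uniformly bounded sequence of functions
$Y(X)\ge0$ \textit{negligible} if $\E Y\to0$. Let $X^{i,a}$ denote $X$ with $x_i$
replaced by $x_i+a$. A maximum over an empty set is taken to be zero.

\textit{Lemma 1.} Fix $\ell>0$.

(a) If $Y$ is negligible, then $\E\,Y(X^{1,a})\to0$ uniformly in $|a|\le\ell$.

(b) $\E|\chi(X^{1,a})-\chi(X)|\to0$ uniformly in $|a|\le\ell$.

(c) Let $Y_1,\dots,Y_N$ be permuted among themselves when the atoms are
relabelled. If $Y_1$ is negligible, then so is
$\max\{Y_j:j\ne1,\ |x_j-x_1|\le\ell\}$.

\textit{Proof.} The function $\Psi^a(X,\sigma)=\Psi(X^{1,a},\sigma)$ is a positive
eigenfunction, with energy $E$, of the operator $H^a$ in which $v(x_1-x_j)$ is
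replaced by $v(x_1+a-x_j)$. The off-diagonal spin terms of $H^a$ are non-positive.
The ground-state representation (Picone's identity) then gives, for real $\phi$,
\[
\langle\phi,(H^a-E)\phi\rangle\ge
\sum_\sigma\int(\Psi^a)^2\,|\nabla(\phi/\Psi^a)|^2 .
\]
Take $\phi=\Psi$ and use (\ref{count}):
\[
\E|\nabla_1\log\Psi-\nabla_1\log\Psi^a|^2\le\langle H^a-H\rangle
\le(1+3\varepsilon)\,\E\sum_{j\ne1}v(x_1+a-x_j)\le C .
\]
Since $\|\nabla_1\Psi\|\le C$, we obtain $\E|\nabla_1\log\Psi^a|\le C$ for all $a$.

Now integrate along the segment from $0$ to $a$ and apply Markov's inequality. For
any $T>0$, outside a set of $(X,\sigma)$ of probability at most $C\ell/T$, we have
$\Psi\le e^T\Psi^{ta}$ for all $t\in[0,1]$. On this good set the weight $\Psi^2$
may be replaced by $e^{2T}(\Psi^{ta})^2$. A change of variables gives
\begin{align*}
\E\,Y(X^{1,a})&\le C\ell\,\|Y\|_\infty/T+e^{2T}\,\E Y,\\
\E|\chi(X^{1,a})-\chi(X)|&\le 2C\ell/T+e^{2T}\ell\,\E|\nabla_1\chi| .
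\end{align*}
Pass to the limit along the sequence, and then let $T\to\infty$. This proves (a)
and (b).

For (c), call an atom crowded if more than $T$ atoms lie within $2\ell$ of it. By
(\ref{count}) this has probability at most $C_\ell/T$. Any atom $j$ has at most
$T$ uncrowded atoms within distance $\ell$, because all of them lie within $2\ell$
of one another. Sum the maximum over all central atoms and use the symmetry of
$u$. Its expectation is then at most $C_\ell\|Y_1\|_\infty/T+T\,\E Y_1$, and (c)
follows. \hfill$\square$

Let $\tau_{ij}$ exchange the spins of atoms $i$ and $j$. Put
\[
\delta_i=\max_{j\neq i,\,|x_j-x_i|\le\ell}|(1-\tau_{ij})\chi|,\qquad
\kappa_i=\max_{j\neq i,\,|x_j-x_i|\le\ell}\langle\chi,K_{ij}\chi\rangle .
\]

\textit{Lemma 2.} For every fixed $\ell$, $\delta_1$ is negligible. If also
$\langle W\rangle/N\to0$, then $\kappa_1$ is negligible.

\textit{Proof.} Display only the positions $x$ and $x'$ of atoms $1$ and $j$. Bose
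symmetry says $\chi(x',x)=\tau_{1j}\chi(x,x')$. Hence, for all $z$ and $z'$,
\[
|(1-\tau_{1j})\chi(x,x')|\le|\chi(x,x')-\chi(z,z')|+|\chi(x,x')-\chi(z',z)| .
\]
Average $z$ and $z'$ over the unit ball centered at $x$. The two terms have the
same average. To estimate the first, move atom $1$ to $z$ and then atom $j$ to
$z'$. Define
\[
D_i(X)=\int_{|a|\le\ell+1}|\chi(X^{i,a})-\chi(X)|\,da,\qquad
D^*=\max_{j\ne1,\,|x_j-x_1|\le\ell+1}D_j .
\]
We find
\[
\delta_1(X)\le CD_1(X)+C\int_{|a|\le1}D^*(X^{1,a})\,da .
\]
The right side is negligible by parts (b), (c) and (a) of Lemma 1, in this order.

If $\langle W\rangle/N\to0$, then
$Y=\min\{3,\sum_{j\neq1}v_{1j}\langle\chi,K_{1j}\chi\rangle/v_*\}$ is negligible.
Since $0\le K\le3$, whenever $|x_1+a-x_j|\le R_0$ we have
\[
\langle\chi,K_{1j}\chi\rangle(X)\le Y(X^{1,a})+6|\chi(X^{1,a})-\chi(X)| .
\]
Average over these $a$, and enlarge the region of integration to
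$|a|\le\ell+R_0$. The resulting bound does not depend on $j$, and it is negligible
by Lemma 1. \hfill$\square$

\medskip
\textit{Trial states.} We use the following standard facts on the spinless gas
\cite{ruelle,robinson}. For $\lambda>0$, the g.s.\ energy per volume in large
rectangular boxes converges to $e(n,\lambda)$, for Dirichlet, periodic and Neumann
conditions alike. (For non-increasing $v$, a Neumann state can be reflected across
the faces and cut off, without raising its interaction energy.) The function $e$
is convex in $n$ and concave in $\lambda$. By (\ref{ss}) and concavity, the Neumann
energies $E^{\rm Neu}_B(r,\lambda)$ of $r$ atoms in large cubes $B$ then satisfy
\begin{equation}
|B|^{-1}\min_r\,[E^{\rm Neu}_B(r,\lambda)-\nu r]\longrightarrow\omega(\nu,\lambda),
\label{neu}
\end{equation}
locally uniformly in $(\nu,\lambda)$.

For a unit spinor $\zeta$, let $f(\zeta)=|\zeta_+|^2-|\zeta_-|^2$ and
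$k(\zeta)=\langle\zeta\otimes\zeta,K\,\zeta\otimes\zeta\rangle$. Explicitly,
$k=|\zeta_0^2-2\zeta_+\zeta_-|^2$ in case F, and
$k=3-|\zeta_0^2-2\zeta_+\zeta_-|^2$ in case A. Take two spinors $\zeta^1,\zeta^2$
and weights $\alpha_j\ge0$ with $\alpha_1+\alpha_2=1$ and
$\sum_j\alpha_jf(\zeta^j)=m$. Then
\begin{equation}
\limsup_{L\to\infty}\frac{E}{L^d}\le\sum_j\alpha_j
\bigl[e(n,1+\varepsilon k(\zeta^j))-qn|\zeta^j_0|^2\bigr].
\label{upper}
\end{equation}

To see this, take two slabs with volume fractions tending to $\alpha_j$, separated
by more than the range of $v$. Give slab $j$ populations
$r_\mu=N\alpha_j|\zeta^j_\mu|^2+o(N)$, adjusted so that the totals are exactly $N$
and $M$. Let $r=\sum_\mu r_\mu$. If a component of $\zeta^j$ vanishes, use the
symmetric spin state $|r_+,r_0,r_-\rangle$. Otherwise use the normalized sum
\[
\sum_{|t|\le\sqrt r}e^{it\theta}\,|r_++t,\,r_0-2t,\,r_-+t\rangle,\qquad
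\theta=\arg\bigl(\zeta^j_+\zeta^j_-/(\zeta^j_0)^2\bigr).
\]
On symmetric spin states, $\sum_{i\ne i'}\Pi_{ii'}=\hat A^\dagger\hat A$ with
$\hat A=\hat a_0^2-2\hat a_+\hat a_-$. Hence $\langle K\rangle\to k(\zeta^j)$ for
every pair in the slab. Multiply the spin state by the spinless Dirichlet g.s.\
with coupling $1+\varepsilon\langle K\rangle$. This gives (\ref{upper}).

\medskip
\textit{Proof of Theorem 2.} For $q<0$ we have $E\ge E_s+|q|N\rho_0$. The bound
(\ref{upper}) with the spinors $|+\rangle$ and $|-\rangle$ gives $E\le E_s+o(N)$.
Hence $\rho_0\to0$. For $q>0$, the lower bound follows from (\ref{t1F}).

It remains to show that $\limsup\rho_0\le(1-m^2)/2$ along any sequence with
$q\downarrow0$ and $L\to\infty$. By (\ref{ap1}) and (\ref{ap2}), both parts of
Lemma 2 apply. Divide the torus into equal cubes $B$ of diameter between $\ell/2$
and $\ell$. For a fixed configuration, let $B$ contain $r_B\ge1$ atoms. Then
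(\ref{id}) and (\ref{Obound}) give, in the spin state $\chi(X)$,
\[
\langle\hat N_0^B\rangle\le\frac{r_B}{2}-\frac{\langle(F_B^z)^2\rangle}{2r_B}
+\frac12+\frac32\sum_{i\in B}\sqrt{\kappa_i}.
\]
By the Schwarz inequality, $\sum_B(F_B^z)^2/r_B\ge M^2/N$. Summing over the
occupied cubes and averaging over $X$, we get
\[
\rho_0\le\frac12\Bigl(1-\frac{M^2}{N^2}\Bigr)+\frac{C}{\ell^{d}}
+\frac32\sqrt{\E\kappa_1}.
\]
The last term vanishes along the sequence. Now let $\ell\to\infty$.
\hfill$\square$

\medskip
For Theorem 3 we need a lower bound to match (\ref{upper}). We test the g.s.\
against an auxiliary Hamiltonian whose coupling $\eta$ stays fixed as
$\varepsilon\to0$. The error made in cutting space into boxes then has to be small
only compared with $\eta$.

\textit{Lemma 3.} Consider a sequence of ground states with $L\to\infty$,
$\varepsilon\to0$ and $q\to0$. For all real $\nu,b',p$ and all $0<\eta\le1$,
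\begin{equation}
\liminf\frac{\langle W-b'\hat N_0\rangle}{L^d}\ge
pmn+\frac{\nu n-e(n,1)+\omega_*}{\eta},
\label{lower}
\end{equation}
where
\[
\omega_*=\min_\zeta\omega\bigl(\nu_\zeta,1+\eta k(\zeta)\bigr),\qquad
\nu_\zeta=\nu+\eta\bigl[b'|\zeta_0|^2+pf(\zeta)\bigr].
\]

\textit{Proof.} By (\ref{ap1}), $\langle H_s\rangle/L^d\to e(n,1)$ and Lemma 2
applies. Let $F^z$ be the total magnetization. It suffices to prove
$\liminf\langle A\rangle/L^d\ge\omega_*$ for
\[
A=H_s-\nu N+\eta\,(W-b'\hat N_0-pF^z).
\]
Divide the torus into equal cubes $B$ of side between $\ell$ and $2\ell$. Split
configuration space according to which atoms lie in which cube, and drop the
non-negative interactions between different cubes. This gives
$\langle A\rangle\ge\sum_B\langle A_B\rangle$, where $A_B$ is the Neumann form for
the atoms in $B$. Fix these atoms, and let $r$ be their number. Below, $o_\ell(1)$
denotes a quantity that vanishes as $\ell\to\infty$. There are three ranges of $r$.

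If $r>C_1|B|$ with $C_1$ large, then $A_B\ge0\ge|B|\omega_*$, by (\ref{ss}) applied
within $B$. If $r<|B|^{1/2}$, then
$A_B\ge-C|B|^{1/2}\ge|B|(\omega_*-o_\ell(1))$.

In the remaining range, let $\mathcal P$ project on the totally symmetric spin
states of the $r$ atoms. The spin-independent part of $A_B$ commutes with
$\mathcal P$ and is bounded below by $-C_\ell$. The spin-dependent part has norm at
most $C_\ell$. Therefore, at the cost of an error
$C_\ell\,\E|(1-\mathcal P)\chi|$, we may replace $A_B$ by
$\mathcal PA_B\mathcal P$. Every permutation is a product of at most $r$
transpositions, so $|(1-\mathcal P)\chi|\le C_\ell\sum_{i\in B}\delta_i$, with
$\delta_i$ defined for the radius $2\sqrt d\,\ell$. By Lemma 2, the errors add up
to $o(N)$ at fixed $\ell$.

Next we use coherent states, as in \cite{lieb}. Write
$\mathcal P=\int d\mathcal E(\zeta)$, where $d\mathcal E(\zeta)$ is the projector
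on $\zeta^{\otimes r}$ times a suitable multiple of the uniform measure. The finite
de Finetti theorem \cite{ckmr} states that every operator $Z$ on two spins obeys
\[
\Bigl\|\mathcal PZ\mathcal P-\int\langle\zeta\otimes\zeta,Z\,\zeta\otimes\zeta\rangle\,
d\mathcal E(\zeta)\Bigr\|\le\frac{C\|Z\|}{r}.
\]
Apply this to $K_{ij}$, $P_i$ and $f_i^z$. Since $v\ge0$,
\[
\mathcal PA_B\mathcal P\ge\int d\mathcal E(\zeta)\otimes
\Bigl[-\sum_i\Delta_i+\Bigl(1+\eta k(\zeta)-\frac Cr\Bigr)\sum_{i<j}v_{ij}
-\nu_\zeta r-C\Bigr].
\]
The bracket is a spinless Neumann Hamiltonian, whose lowest state is bosonic. By
(\ref{neu}) it is at least $|B|(\omega_*-o_\ell(1))$. This constant may be taken
non-positive, so the factor $\mathcal P$ can be dropped from the resulting bound.

Sum over $B$, pass to the limit along the sequence, and finally let
$\ell\to\infty$. \hfill$\square$

\medskip
\textit{Proof of Theorem 3.} Let $h(b,m)$ be the least mean value of
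$\frac{\gamma}{2}k(\zeta)-b|\zeta_0|^2$ over mixtures of spinors in which
$f(\zeta)$ has mean $m$. We first compute $h$. Put
\[
y=(|\zeta_+|+|\zeta_-|)^2,\qquad z=(|\zeta_+|-|\zeta_-|)^2,\qquad
s=1-|\zeta_0|^2=\frac{y+z}{2},
\]
so that $f^2=yz$. Quotients $0/0$ are read as zero.

In case A, $k\ge3-(1-z)^2\ge2+f^2/s$, where the second step uses $y+z\le2$. The
function $f^2/s$ is jointly convex, and $|f|\le s\le1$. Hence
\begin{equation}
h=\min_{m\le s\le1}\Bigl[\gamma+\frac{\gamma m^2}{2s}-b(1-s)\Bigr].
\label{hA}
\end{equation}
This value is attained by mixing $|0\rangle$, with weight $1-s$, and a spinor with
$\zeta_0=0$ and $f=m/s$.

In case F, $k\ge(1-y)^2$, with equality for non-negative spinors. For $b>0$, joint
convexity in $(y,f)$ gives
\begin{equation}
h=\min_{m\le y\le1}\Bigl[\frac\gamma2(1-y)^2+\frac b2\Bigl(y+\frac{m^2}{y}\Bigr)-b\Bigr],
\label{hF}
\end{equation}
because the bracket increases for $y\ge1$. This value is attained by a single
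spinor. For $b<0$ we have $h=0$, attained by mixing $|+\rangle$ and $|-\rangle$.

For $b\neq0$ the minimizers in (\ref{hA}) and (\ref{hF}) are unique. So $h$ is
differentiable in $b$ there, and $-\partial_bh=\rho_*$ in all cases.

Now let $n$ be regular. The concave function $\omega$ lies below its tangent plane
at $(\nu,1)$, and $e(n,\lambda)=\sup_{\nu'}[\omega(\nu',\lambda)+\nu'n]$. Therefore
\[
e(n,1)=\omega(\nu,1)+\nu n,\qquad e(n,\lambda)\le e(n,1)+G(\lambda-1).
\]
Inserting the optimal mixture in (\ref{upper}), we obtain
\begin{equation}
\limsup_{L\to\infty}\frac{E-E_s}{\varepsilon N}\le h(b,m).
\label{up2}
\end{equation}

Suppose that (\ref{t3}) fails. Then there is a sequence with $\varepsilon\to0$ and
$L\to\infty$ along which $|\rho_0-\rho_*|$ stays away from zero. By (\ref{up2}) and
$\langle H_s\rangle\ge E_s$, we may take $L$ to grow so fast that also
\begin{equation}
\langle W-b\hat N_0\rangle/N\le h(b,m)+o(1).
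\label{up3}
\end{equation}
Apply Lemma 3 to this sequence, with an arbitrary $b'$. Choose $p$ as the slope of
a supporting line of the convex function $h(b',\cdot)$ at $m$, which exists because
$|m|<1$. As $\eta\downarrow0$, differentiability of $\omega$ shows that the right
side of (\ref{lower}) tends to
\[
pmn+n\min_\zeta\Bigl[\frac\gamma2k(\zeta)-b'|\zeta_0|^2-pf(\zeta)\Bigr]=n\,h(b',m).
\]
Hence, for every $b'$,
\begin{equation}
\langle W-b'\hat N_0\rangle/N\ge h(b',m)-o(1).
\label{low2}
\end{equation}
Subtracting (\ref{up3}) gives $(b-b')\rho_0\ge h(b',m)-h(b,m)-o(1)$. Letting $b'$
approach $b$ from either side, we find $\rho_0\to-\partial_bh=\rho_*$. This is a
contradiction.

Finally, consider case A with $m=0$ and any $n>0$. Define $G$ as the right
derivative of $e(n,\cdot)$ at $\lambda=1$, and write $b_+=\max(b,0)$. Then
$h(b,0)=\gamma-b_+$, and (\ref{up2}) still holds, by concavity in $\lambda$. In
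Lemma 3 take $p=0$. Since $k\ge2$, and since $\omega$ is non-increasing in $\nu$
and non-decreasing in $\lambda$, we have
$\omega_*\ge\omega(\nu+\eta b'_+,1+2\eta)$. Choose $\nu$ so that $\nu+\eta b'_+$ is
a supporting slope of $e(\cdot,1+2\eta)$ at $n$. The right side of (\ref{lower}) is
then at least
\[
\frac{e(n,1+2\eta)-e(n,1)}{\eta}-b'_+n ,
\]
which tends to $n\,h(b',0)$ as $\eta\downarrow0$. Thus (\ref{low2}) holds again,
and the proof ends as before. \hfill$\square$

\medskip
We close with a remark on the single-mode formula for the $\mu=0$ fraction at total
spin $S$, eq.~(3) of \cite{comment}. The proof of Theorem 1 shows what remains of
it when no spatial ansatz is made. For $S=N$ it is exact. For $S=M$ it is a lower
bound, valid for every bosonic state with these quantum numbers.

\end{document}
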